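\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heading}[1]{\bigskip\begin{center}\bfseries #1\end{center}\nopagebreak}

\title{Finitely valued Helson zeta functions: uniform approximation, zeroes and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $l\ge2$ and consider Helson zeta functions whose coefficients are $l$-th roots of unity. We show that to the left of the line $\Re s=1$ such a function can have the zeroes and poles of an essentially arbitrary meromorphic function $f$ and, at the same time, approximate $f$ uniformly on a given closed set, for instance on a whole halfplane. We then allow a zero or a pole on the line $\Re s=1$. In this case we find a positivity condition on the remaining zeroes and poles which is necessary, and which is sufficient except for an explicit family of configurations built from arithmetic progressions. All results are unconditional.
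\end{abstract}

For $l\ge2$ let $\T_l$ be the group of $l$-th roots of unity, and call a completely multiplicative function $\chi\colon\mathbb N\to\T_l$ an \emph{$l$-character}. Every unimodular completely multiplicative function with finitely many values is of this kind. Its Helson zeta function is
\[
\zeta_\chi(s)=\sum_{n=1}^\infty\chi(n)n^{-s}=\prod_p\frac1{1-\chi(p)p^{-s}},\qquad s=\sigma+it,\quad\sigma>1.
\]

Helson \cite{H} proved that for almost every unimodular $\chi$ this function continues to $\sigma>1/2$ without zeroes or poles. Seip \cite{S} found that special choices of $\chi$ produce prescribed zeroes. Bochkov and Romanov \cite{BR} prescribed both zeroes and poles in the strip $21/40<\sigma<1$, and in $1/2<\sigma<1$ under the Riemann Hypothesis. Bochkov \cite[Theorem 2]{B} achieved the same with $l$-characters, assuming symmetry about the real axis when $l=2$. The strongest earlier result known to us is due to Andersson.

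By a \emph{divisor} on an open set $U$ we mean a function $U\to\Z$ whose support has no accumulation point in $U$. The divisor $\dv f$ of a meromorphic function is positive at zeroes and negative at poles. A set or a divisor is \emph{symmetric} if it is invariant under conjugation, and a function is symmetric if $f(\bar s)=\overline{f(s)}$.

\begin{theorem}[{\cite[Theorem 5]{A}}]
Let $U$ be a domain containing the halfplane $\sigma>1$, and let $D$ be a divisor on $U$ whose support lies in $\sigma<1$ and does not accumulate on the line $\sigma=1$. Then for some unimodular $\chi$ the function $\zeta_\chi$ has $U$ as its maximal domain of meromorphy, and $\dv\zeta_\chi=D$.
\end{theorem}

It is remarked in \cite{A} that the proof adapts to finitely many values. Two questions remain. First, Andersson's construction determines $\zeta_\chi$ only up to an uncontrolled zero-free entire factor. Can one prescribe the function rather than its divisor? Second, which divisors are possible when the line $\sigma=1$ carries a zero or a pole, as it does for the Riemann zeta function? Our answer to the first question is as follows.

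\begin{theorem}
Let $l\ge2$, let $U$ be a domain containing the halfplane $\sigma>1$, and put $V=U\cap\{\sigma<1\}$. Let $f$ be a meromorphic function in $V$ whose zeroes and poles have no accumulation point in $U$. If $l=2$, assume that $U$ and $f$ are symmetric and, when $1\in U$, that $f(\sigma)>0$ for $\sigma<1$ close to $1$.

Then there is an $l$-character $\chi$ such that $\zeta_\chi$ continues meromorphically to $U$ and has exactly the zeroes and poles of $f$, with the same multiplicities. Moreover, any one of the following can be arranged.

{\rm(a)} Given $\eps>0$ and a set $E\subset V$ closed in $U$, we have $|\zeta_\chi/f-1|<\eps$ on $E$.

{\rm(b)} The function $\zeta_\chi/f-1$ vanishes, at least to prescribed orders, on a given subset of $V$ without accumulation points in $U$.

{\rm(c)} $U$ is the maximal domain of meromorphy of $\zeta_\chi$.
\end{theorem}

Taking a Weierstrass product for $f$ (a symmetric one, of suitable sign, if $l=2$), we see that every divisor on $U$ supported in $\sigma<1$, and symmetric if $l=2$, comes from an $l$-character. Thus (c) contains Theorem 1 and the existence statement of \cite{B}. Part (b) lets us prescribe the principal parts at the poles. The main point is (a), where $E$ may be unbounded. For example, there is $\chi\colon\mathbb N\to\{\pm1\}$ such that $\zeta_\chi$ is entire and $|\zeta_\chi-1|<\eps$ in the whole halfplane $\sigma\le1-\eps$.

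For the second question put $Z_\eta(s)=\prod_p(1-\eta p^{-s})^{-1}$, so that
\[
Z_0=1,\qquad Z_1(s)=\zeta(s),\qquad Z_{-1}(s)=\zeta(2s)/\zeta(s).
\]
We call a function $m\colon\R\to\Z$ with locally finite support \emph{admissible} if $m(0)>0$ and
\[
m_\theta(t)=e^{i\theta}m(t)+e^{-i\theta}m(-t)
\]
is a positive definite function on the discrete group $\R$ whenever $|\theta|\le\pi/l$. For a finitely supported $m\ne0$ this says that $\sum_t m(t)e^{itu}$ lies, for all real $u$, in the closed sector
\[
\Sigma=\{z\colon \Re(e^{i\theta}z)\ge0\text{ for }|\theta|\le\pi/l\}=\{z\colon|\arg z|\le\pi/2-\pi/l\}.
\]
A \emph{comb} is a finite linear combination of indicator functions of progressions $a+b\Z$, $b>0$.

\begin{theorem}
Let $l\ge2$ and $-\infty\le\alpha<1$. All divisors below are on the halfplane $\sigma>\alpha$.

1. Let $\chi$ be an $l$-character such that $\zeta_\chi$ is meromorphic for $\sigma>\alpha$ and has a zero or a pole on the line $\sigma=1$. Then for some $\eta\in\{\pm1\}\cap\T_l$ the divisor $d=\dv(\zeta_\chi/Z_\eta)$ is of one of two kinds:

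{\rm(I)} $d$ is the divisor of a finite, possibly empty, product $\prod_p\frac{1-\eta p^{-s}}{1-\omega_pp^{-s}}$ with $\omega_p\in\T_l$;

{\rm(II)} for some $\beta$ with $\max(\alpha,0)<\beta<1$ we have $d=0$ in $\sigma>\beta$, and the function $m(t)=\eta\,d(\beta+it)$ is admissible.

2. Conversely, let $\eta\in\{\pm1\}\cap\T_l$, and let $d$ be a divisor, symmetric if $l=2$. If $d$ is of kind {\rm(I)}, or of kind {\rm(II)} with $m$ not a comb, then there is an $l$-character such that $\zeta_\chi$ is meromorphic for $\sigma>\alpha$ and $d=\dv(\zeta_\chi/Z_\eta)$.

3. For all $\eta$ and $\beta$ as above and every admissible comb $m$, there is a divisor of kind {\rm(II)} with these data, symmetric if $l=2$, for which no such character exists.
\end{theorem}

Thus the zeroes and poles to the left of the line $\sigma=\beta$ can be chosen freely if and only if $m$ is not a comb. A nonzero comb has infinite support, so Theorem 3 is a necessary and sufficient criterion whenever $d$ has finitely many points on that line. We do not determine which divisors occur when $m$ is a comb. Apart from this case, Theorems 2 and 3 describe all divisors of finitely valued Helson zeta functions in every halfplane and in $\C$. The zeroes of $\zeta$ cannot be kept out of the answer, as the simplest example shows.

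\begin{corollary}
Let $l\ge2$ and $\beta<1$. An $l$-character with $\zeta_\chi(s)=\frac{s-\beta}{s-1}e^{H(s)}$, $H$ entire, exists if and only if $\zeta$ has no zeroes in $\sigma\ge\beta$.
\end{corollary}

The preprint \cite{O} asserts that $\zeta\ne0$ for $\sigma>7/8$, which makes every $\beta\in(7/8,1)$ available. Nothing below depends on it.

The closest predecessors of Theorem 3 are in \cite{S}. By Theorem 2.1 there, the line $\sigma=1$ carries at most one zero or pole, and it is simple. Theorem 1.3 there is a version of our part 2 for unimodular $\chi$, with $\alpha=1/2$, $\eta=1$, $\beta\le59/80$, $m$ supported at $0$, and density restrictions on $d$. Landau's theorem was used to relate such series to the zeroes of $\zeta$ in, for instance, \cite{V}.

The reduction to Mellin transforms comes from \cite{S,BR,B}. The idea of matching more and more moments on short intervals, with a rounding step from linear algebra, is Andersson's \cite{A}; he attributes the first entire zero-free example to Nazarov. Lemmas 1 and 2 adapt this method to targets very close to a vertex of the polygon spanned by $\T_l$. For Theorem 2(a) we feed each rounding error back into the target, so that later primes cancel it on $E$. For Theorem 3 we divide the prescribed residues by a trigonometric polynomial which measures the room left by the positivity condition.

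Throughout, $p$ denotes a prime. We put $\F=\R$ if $l=2$ and $\F=\C$ otherwise. The convex hull of $\T_l$ is $K\subset\F$, and $r(z)=\dist(z,\F\setminus K)$. For a measure $\mu$ on $[1,\infty)$, $\|\mu\|$ is its total variation and $\hat\mu(s)=\int x^{-s}\,d\mu(x)$.

\heading{Logarithm of the Euler product}

We first choose the values of $\chi$ in a single interval.

\begin{lemma}
Let $I\subset I^*$ be bounded intervals with $|I^*|=2|I|$, let $J\in\mathbb N$ and $M>0$, and let $b_p\in K$ for $p\in I$. Suppose that $\sum_{p\in I'}r(b_p)\ge(4J)^JM$ for every interval $I'\subset I$ of length $|I|/(2J)$. Let $\mu$ be an $\F$-valued measure on $I^*$ with $|\int Q\,d\mu|\le M\sup_{I^*}|Q|$ for all $Q\in\F[x]$ of degree less than $J$. Then there are $a_p\in K$, all but at most $2J$ of them in $\T_l$, such that
\begin{equation}\label{mom}
\sum_{p\in I}(a_p-b_p)Q(p)=\int Q\,d\mu,\qquad\deg Q<J.
\end{equation}
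\end{lemma}

\begin{proof}
Cut $I$ into $2J$ equal parts and keep every second one. Let $y_i$ minimize $|Q|$ on the closure of the $i$-th part kept. These $J$ points are at least $|I|/(2J)$ apart, so Lagrange interpolation gives $\sup_{I^*}|Q|\le(4J)^J\sum_i|Q(y_i)|$. Hence
\[
\Bigl|\int Q\,d\mu\Bigr|\le\sum_{p\in I}r(b_p)|Q(p)|.
\]
By the Hahn--Banach theorem, $\int Q\,d\mu=\sum z_pQ(p)$ with $z_p\in\F$ and $|z_p|\le r(b_p)$. Thus \eqref{mom} has the solution $a_p=b_p+z_p\in K$.

Now take an extreme point of the compact convex set of all solutions with $a_p\in K$. Each $a_p\notin\T_l$ is the midpoint of a segment in $K$. Since \eqref{mom} amounts to at most $2J$ real equations, more than $2J$ such segments would allow a nonzero perturbation of the solution in two opposite directions. This is impossible at an extreme point.
\end{proof}

Let either $\eta=0$ and $\beta=1$, or $\eta\in\{\pm1\}\cap\T_l$ and $0<\beta<1$. Fix $0<\kappa<\lambda\le\beta/20$. Starting from a large $x_0$, put
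\[
x_{j+1}=x_j+x_j^{1-\kappa},\qquad I_j=[x_j,x_{j+1}),\qquad J_j=\lfloor\log\log x_j\rfloor.
\]
Cut $I_j$ into $\lceil x_j^{3\lambda}\rceil$ equal half-open \emph{cells} $\Delta$. Their length is at least $x_j^{1-4\lambda}/2\ge x_j^{4/5}/2$. By Ingham's theorem \cite{I}, the number of primes in $[x,x+y]$ is asymptotic to $y/\log x$ for $x^{2/3}\le y\le x$. Hence the number $\pi(\Delta)$ of primes in a cell is at least $|\Delta|/(2\log x_j)$.

We call an $\F$-valued locally finite measure $\tau$ on $[x_0,\infty)$ \emph{regular} if, for every $j$,

(i) $|\tau|(I_j)\le x_j^\beta$;

(ii) $b_p:=\eta+\tau(\Delta)/\pi(\Delta)\in K$ for each cell $\Delta\subset I_j$ and each $p\in\Delta$;

(iii) $\sum_{p\in I'}r(b_p)\ge x_j^{\beta-\lambda}$ for each interval $I'\subset I_j$ of length $|I_j|/(2J_j)$.

\begin{lemma}
Let $x_0$ be large enough in terms of $l,\beta,\kappa,\lambda$. For every regular $\tau$ there are an $l$-character $\chi$ and $\F$-valued measures $\nu_j$ on $[1,2x_j]$, with $\|\nu_j\|\le2x_j$, such that
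\begin{gather}
\log(\zeta_\chi/Z_\eta)=A+\hat\tau+\sum_{j\ge0}\hat\nu_j\qquad(\sigma>2),\label{log}\\
\max_{|s|\le L}|\hat\nu_j(s)|=O(x_j^{-N})\qquad\text{for all fixed }L,N.\label{small}
\end{gather}
Here $A(s)=\sum_{p^k<x_0}p^{-ks}/k$ if $\eta=0$, and $A=0$ otherwise. The construction of $\nu_0,\dots,\nu_j$ uses only the restriction of $\tau$ to $[x_0,x_{j+1})$.
\end{lemma}

In particular $\sum\hat\nu_j$ is an entire function.

\begin{proof}
For $p<x_0$ put $\chi(p)=1$ if $\eta=0$ and $\chi(p)=\eta$ otherwise. Call $p$ \emph{exceptional} if $\chi(p)\ne\eta$. At step $j$ we define $\chi$ on the primes of $I_j$, together with a measure $e_j$ on $I_j$ with $\|e_j\|\le4J_j$. We start with $e_{-1}=0$. If $\eta\ne0$, we also check that $I_j$ contains at most $C_lx_j^\beta$ exceptional primes, where $C_l=2/(1-\cos(2\pi/l))$.

Before step $j$ the contribution of the prime powers,
\[
\gamma_j=\sum_{p^k\in I_j,\ k\ge2}\frac{\chi(p)^k-\eta^k}{k}\,\delta_{p^k},
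\]
is already known. A prime has at most one power in $I_j$, so $\|\gamma_j\|$ is at most the number of exceptional primes below $\sqrt{2x_j}$. Since $x_{i+1}^\kappa-x_i^\kappa\ge\kappa/2$, there are $O(y^\kappa)$ points $x_i\le y$. The induction hypothesis, or the trivial bound if $\eta=0$, therefore gives
\[
\|\gamma_j\|\ll x_j^{(\beta+\kappa)/2}\le x_j^{\beta-3\lambda},
\]
with a constant independent of $x_0$. On $I_j^*=[x_j-|I_j|,x_{j+1}]$ consider
\[
\mu=\tau|_{I_j}-\sum_{p\in I_j}(b_p-\eta)\delta_p-\gamma_j+e_{j-1}.
\]
The first two terms together give mass zero to every cell. By Markov's inequality, a polynomial $Q$ of degree less than $J_j$ varies over a cell by at most $J_j^2x_j^{-3\lambda}\sup_{I_j^*}|Q|$. So for large $x_0$ we get $|\int Q\,d\mu|\le x_j^{\beta-2\lambda}\sup_{I_j^*}|Q|$. Also $(4J_j)^{J_j}\le x_j^\lambda$, and by (iii) Lemma 1 applies with $M=x_j^{\beta-2\lambda}$.

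Put $\chi(p)=a_p$ if $a_p\in\T_l$ and $\chi(p)=1$ otherwise, and let $e_j=\sum_{p\in I_j}(a_p-\chi(p))\delta_p$. Then $\|e_j\|\le4J_j$, and by \eqref{mom} the measure
\[
\nu_j=\sum_{p\in I_j}(\chi(p)-\eta)\delta_p+\gamma_j-\tau|_{I_j}+e_j-e_{j-1}
\]
annihilates all polynomials of degree less than $J_j$. Clearly $\|\nu_j\|\le2x_j$. If $\eta\ne0$, testing against the constant polynomial gives $\sum_{p\in I_j}\Re(1-\eta\chi(p))\le2x_j^\beta$. This yields the required bound for the exceptional primes and completes the step.

On summing $\hat\nu_j$ over $j$ the terms $\hat e_j$ cancel, and we obtain \eqref{log}. For $|s|\le L$ the function $z^{-s}$ is $O_L(x_j^L)$ in the disc $|z-x_j|\le x_j/2$. On $I_j^*$ it thus differs from its Taylor polynomial of degree $J_j-1$ by $O_L\bigl(x_j^L(2x_j^{-\kappa})^{J_j}\bigr)$. As $J_j\to\infty$, this proves \eqref{small}.
\end{proof}

\heading{Mellin transforms with prescribed continuation}

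For $X>1$ and $h$ analytic in $\sigma>1$ put
\[
\|h\|_X=\sup_{\sigma>1}X^\sigma|s|^2\bigl(|h(s)|+|h'(s)|\bigr).
\]
The following is a form of \cite[Lemma 2]{B}.

\begin{lemma}
If $\|h\|_X\le\eps$, then
\[
h(s)=\int_X^\infty q(x)x^{-s}\frac{dx}{\log x},\qquad\sigma>1,
\]
with $q$ continuous and $|q|\le\eps$. If $h$ is symmetric, then $q$ is real.
\end{lemma}

\begin{proof}
The integral $q(x)=-\frac1{2\pi i}\int_{\sigma=c}h'(s)x^{s-1}ds$ does not depend on $c>1$, and $|q(x)|\le\eps x^{c-1}X^{-c}$. Letting $c\to\infty$ we get $q(x)=0$ for $x<X$, and letting $c\to1$ we get $|q|\le\eps$. Mellin inversion gives $-h'(s)=\int_X^\infty q(x)x^{-s}dx$. Now integrate from $s$ to $s+\infty$.
\end{proof}

Let $U,V$ be as in Theorem 2, and let $Y\subset V$ be closed in $U$. Put
\begin{gather*}
\rho(t)=\tfrac12\min\bigl\{1,\ \dist\bigl(1+it,\,Y\cup(\C\setminus U)\bigr)\bigr\},\\
W=\{\sigma>1-\rho(t)\},\qquad\Omega=V\cap W=\{1-\rho(t)<\sigma<1\}.
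\end{gather*}
Then $U=V\cup W$ and $Y\subset V\setminus W$. The components of $\Omega$ are simply connected, and they lie over the component intervals of $\{\rho>0\}$. The next lemma is a variant of Arakelyan's theorem which also controls a derivative. Its proof is in the spirit of \cite{RR}.

\begin{lemma}
Let $g$ be analytic in $\Omega$, and let $\eps>0$, $X>1$. Then $g=g_+-g_-$ in $\Omega$, where $g_+$ is analytic in $W$, $g_-$ is analytic in $V$, and
\[
\|g_+\|_X\le\eps,\qquad|g_-(s)|\le\eps e^{\sigma-1}\quad\text{on }V\setminus W.
\]
In place of the second bound one may require $g_-$ to vanish, at least to prescribed orders, on a subset of $Y$ without accumulation points in $U$. If all data are symmetric, $g_\pm$ can be taken symmetric.
\end{lemma}

\begin{proof}
We first obtain the unweighted bounds $|g_+|+|g_+'|\le\eps$ for $\sigma>1$ and $|g_-|\le\eps$ on $V\setminus W$. Let $\psi,1-\psi$ be a smooth partition of unity on $U$ subordinate to $V,W$, and put $v=g\,\bar\partial\psi$, extended by zero outside $\Omega$. It suffices to solve $\bar\partial\Xi=v$ in $U$ with $|\Xi|+|\Xi'|\le\eps$ on $U\setminus\Omega$. Indeed, we can then take $g_+=\psi g-\Xi$ and $g_-=(\psi-1)g-\Xi$.

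Exhaust $\{\rho>0\}$ by compact sets $\Gamma_n\subset\operatorname{int}\Gamma_{n+1}$, each of which meets every component of $\{\rho>0\}$ in an interval or not at all. Take $\Gamma_{-1}=\Gamma_0=\emptyset$, and put $\Omega_n=\{s\in\Omega\colon t\notin\Gamma_n\}$. Every component of $\Omega_{n-1}$ meets $\Omega_n$. A limit of points $s_n\in\Omega_n$, $n\to\infty$, has the form $1+it$ with $\rho(t)=0$, and so lies outside $U$. Hence each compact subset of $U$ is disjoint from $\Omega_n$ for large $n$.

For $n\ge0$ let $v_n$ equal $v$ on $\Omega_n\setminus\Omega_{n+1}$ and zero elsewhere. Its support is a compact subset of $\Omega_{n-1}$. Let $C_n=v_n*\frac1{\pi s}$, so that $\bar\partial C_n=v_n$ as distributions. Starting from $R_{-1}=0$, we choose rational functions $R_n$ with all poles in $\Omega_n$ such that $\Xi_n=C_n+R_{n-1}-R_n$ satisfies
\[
|\Xi_n|+|\Xi_n'|\le2^{-n-1}\eps\quad\text{outside }\Omega_{n-1}.
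\]
To do so, enclose the singularities of $C_n+R_{n-1}$ in an open set $O$, relatively compact in $\Omega_{n-1}$, all of whose components meet $\Omega_n$. Apply Runge's theorem on the complement of $O$ in the Riemann sphere, and use Cauchy's estimate for the derivative. The partial sums $C_0+\dots+C_n-R_n$ of $\sum\Xi_n$ converge locally uniformly in $U$, and their limit is the required $\Xi$.

To insert the weights, let $\phi_+=-s\log X-2\log s$ and $\phi_-=s-1$. Split $\phi_+-\phi_-=u_+-u_-$ with the unweighted bounds. The functions $\exp(\phi_\pm-u_\pm)$ agree in $\Omega$ and define a zero-free analytic function $w$ in $U$, with $\|w\|_X<\infty$ and $w=O(e^{\sigma-1})$ on $V\setminus W$. Now split $g/w$ with sufficiently small unweighted bounds and multiply by $w$.

For the version with zeroes, take $\Pi_0$ analytic in $V$ with exactly the prescribed zeroes, and split $\log\Pi_0=u_+-u_-$ in $\Omega$. The functions $\Pi_0e^{u_-}$ and $e^{u_+}$ define an analytic function $\Pi$ in $U$, with $\Pi$ and $\Pi'$ bounded for $\sigma>1$. Split $g/\Pi$ with sufficiently small weighted bounds and multiply by $\Pi$. Finally, for symmetric data replace $g_\pm(s)$ by $\frac12\bigl(g_\pm(s)+\overline{g_\pm(\bar s)}\bigr)$.
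\end{proof}

\heading{Cancelling the rounding errors}

\begin{proof}[Proof of Theorem 2]
We use Lemma 2 with $\eta=0$, $\beta=1$, $\lambda=1/20$ and $\kappa=1/40$. For large $x_0$, every measure
\begin{equation}\label{tau}
d\tau=q(x)\frac{dx}{\log x},\qquad q\colon[x_0,\infty)\to\F,\quad|q|\le1/8,
\end{equation}
is regular. Indeed, $|b_p|\le1/4$ and $r(0)\ge1/2$, so $r(b_p)\ge1/4$, and (iii) follows from Ingham's theorem. Fix such an $x_0$. This also fixes the Dirichlet polynomial $A$.

Let $Y$ consist of the zeroes and poles of $f$ and of the set given in (a) or (b). If $l=2$, we enlarge the data to make them symmetric and take all the analytic functions below symmetric. The sign condition on $f$ guarantees a symmetric branch of $\log f$ in $\Omega$.

Let $0<\eps_1\le1/16$. Split $\log f-A=g_+-g_-$ by Lemma 4, with $X=x_0$ and with $\eps_1$ for $\eps$. Then
\[
f_1=\begin{cases}e^{A+g_+}&\text{in }W,\\ fe^{g_-}&\text{in }V\end{cases}
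\]
is meromorphic in $U$ and has the zeroes and poles of $f$. Let $q_*$, $|q_*|\le\eps_1$, represent $g_+$ as in Lemma 3.

\smallskip
(a) Lemma 4 applied to $g=1$ gives, for any small $c>0$, a function $\Phi$ analytic in $U$ with
\[
\|\Phi\|_e\le c,\qquad|1-\Phi(s)|\le ce^{\sigma-1}\quad\text{on }E.
\]
We sharpen this transition from $0$ to $1$ by means of the binomial tails
\[
B_N(z)=\sum_{k=N}^{2N}\binom{2N}{k}z^k(1-z)^{2N-k}.
\]
They satisfy $|B_N(z)|\le(1+2|z|)^{2N}$ for all $z$, and
\[
|B_N(z)|\le(8|z|)^N\quad(|z|\le1),\qquad|1-B_N(z)|\le(8|1-z|)^N\quad(|1-z|\le1).
\]
By Cauchy's estimate, $|B_N'(z)|\le16^N|z|^{N-1}$ for $|z|\le1/2$. Put $N_j=\lceil\log(2x_j)\rceil$ and choose $c$ so small that $\sum_j(150c)^{N_j}\le\eps_1$.

As soon as Lemma 2 has produced $\nu_j$, define
\[
h_j=-\hat\nu_j\,B_{N_j}(\Phi).
\]
For $\sigma>1$ both $|\hat\nu_j|$ and $|\hat\nu_j'|$ are at most $\|\nu_j\|\le e^{N_j}$. Therefore
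\[
|h_j|+|h_j'|\le3e^{N_j}\bigl(16ce^{-\sigma}|s|^{-2}\bigr)^{N_j}\le(150c)^{N_j}(2x_j)^{-\sigma}|s|^{-2}.
\]
By Lemma 3, $h_j$ is represented by a function $q_j$ supported on $[2x_j,\infty)$, with $|q_j|\le(150c)^{N_j}$. We run the construction of Lemma 2 for the measure \eqref{tau} with
\[
q=q_*+\sum_{j\ge0}q_j.
\]
This is a legitimate recursion. Step $j$ uses $q$ only on $[x_0,x_{j+1})$, where only the $q_i$ with $i<j$ contribute, and at all stages $|q|\le2\eps_1\le1/8$.

Since $\hat\tau=g_++\sum h_j$, formula \eqref{log} becomes
\begin{equation}\label{final}
\zeta_\chi=f_1e^H,\qquad H=\sum_{j\ge0}\hat\nu_j\bigl(1-B_{N_j}(\Phi)\bigr).
\end{equation}
On a compact subset of $U$ the functions $B_{N_j}(\Phi)$ are bounded by a fixed power of $x_j$. By \eqref{small}, $H$ is analytic in $U$, so \eqref{final} continues $\zeta_\chi$ to $U$ with the correct divisor. For $\sigma<1$ we have $|\hat\nu_j(s)|\le(2x_j)^{2-\sigma}\le e^{N_j(2-\sigma)}$. Hence on $E$
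\[
|H(s)|\le\sum_je^{N_j(2-\sigma)}\bigl(8ce^{\sigma-1}\bigr)^{N_j}=\sum_j(8ec)^{N_j}\le\eps_1.
\]
Thus $\zeta_\chi/f=e^{g_-+H}$ with $|g_-+H|\le2\eps_1$ on $E$. Taking $\eps_1$ small proves (a).

\smallskip
(b) Repeat the argument with the second version of Lemma 4, so that $g_-$ and $1-\Phi$ vanish to the prescribed orders. Since $1-z$ divides $1-B_N(z)$, the same is true of $H$, and hence of $e^{g_-+H}-1$.

\smallskip
(c) Let $\mathcal F$ be the space of functions $h$ analytic in $U$ with $\|h\|_{x_0}<\infty$, symmetric if $l=2$. With this norm and the seminorms of locally uniform convergence in $U$, it is a real Fr\'echet space. If $\|h\|_{x_0}<1/16$, then Lemmas 3 and 2 applied to $g_++h$ give a character with $\zeta_\chi=f_1e^he^H$, where now $H=\sum\hat\nu_j$ is entire. It remains to choose $h$ so that $f_1e^h$ cannot be continued.

Take a rational disc $O\not\subset U$, a component $O'$ of $O\cap U$, and $n\in\mathbb N$. Consider the set of $h\in\mathcal F$ for which there is a monic polynomial $Q$ of degree at most $n$, with roots in $\overline O$, such that $Qf_1e^h$ extends from $O'$ to an analytic function in $O$ bounded by $n$. This set is closed by Montel's theorem. To see that it has no interior, pick $b\in O\cap\partial O'$. Then $b\notin U$, so $\Re b\le1$, and
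\[
h_b(s)=x_0^{-s}\Bigl(\frac{1-e^{-s}}s\Bigr)^4(s-b)^2e^{-1/(s-b)},
\]
symmetrized if $l=2$, belongs to $\mathcal F$. It has an essential singularity at $b$, so the set cannot contain both $h$ and $h+ch_b$ with $c\ne0$. By Baire's theorem there is an $h$ with $\|h\|_{x_0}<1/16$ outside these countably many sets, and it has the required property.
\end{proof}

\heading{A zero or a pole on the line: necessary conditions}

We begin by showing that a very sparse infinite modification of $Z_{\pm1}$ is never meromorphic at the origin.

\begin{lemma}
Let $\eta\in\{\pm1\}\cap\T_l$ and let $\chi$ be an $l$-character. Suppose that $S=\{p\colon\chi(p)\ne\eta\}$ is infinite and that $\sum_{p\in S}p^{-\sigma}<\infty$ for all $\sigma>0$. Then $R=\zeta_\chi/Z_\eta$ has no meromorphic continuation to a neighbourhood of $0$.
\end{lemma}

\begin{proof}
Assume that it has one. For real $\sigma\to0+$ we then have
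\[
\sum_{p\in S}\eta\log\Bigl|\frac{1-\chi(p)p^{-\sigma}}{1-\eta p^{-\sigma}}\Bigr|=-\eta\log|R(\sigma)|=O\Bigl(\log\frac1\sigma\Bigr).
\]
All terms are positive, and those with $\log p\le1/\sigma$ exceed a positive constant. So $S$ has $O(\log y)$ elements with $\log p\le y$, and
\begin{equation}\label{sparse}
\sum_{p\in S}(\log p)^{-1/2}<\infty.
\end{equation}

Near $0$ the function $R'/R$ is the sum of a multiple of $1/s$ and an analytic function. Take a smooth $\psi$ with $\int\psi=1$, supported in a sufficiently small neighbourhood of $0$, and put $\phi(u)=\int\psi(t)e^{iut}dt$. Let
\[
G_p(u)=\log p\sum_{k\ge1}(\eta^k-\chi(p)^k)\phi(u-k\log p),\qquad G=\sum_{p\in S}G_p.
\]
The double series converges absolutely by \eqref{sparse}, and
\[
G(u)=\lim_{\sigma\to0+}\int\psi(t)e^{iut}\frac{R'}{R}(\sigma+it)\,dt.
\]
Since $\int\psi(t)e^{iut}(\sigma+it)^{-1}dt=\int_0^\infty e^{-\sigma v}\phi(u-v)\,dv$, the function $G$ is bounded on $\R$.

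On the other hand, the rapid decay of $\phi$ gives
\[
|G_p(u)|^{1/2}\ll M_p(u):=\sqrt{\log p}\,\sum_{k\ge1}(1+|u-k\log p|)^{-3}.
\]
Fix $p_0\in S$ and average over the points $u_n=(1+ln)\log p_0$, $1\le n\le N$. For $p\ne p_0$ these points are equidistributed modulo $\log p$, so the upper limit of the averages of $M_p$ is at most $(\log p)^{-1/2}$. The averages are also $O_{p_0}((\log p)^{-1/2})$ uniformly in $N$. Indeed, in the double sum over $n$ and $k$, each of the at most $2u_N/\log p$ values of $k$ with $k\log p\le2u_N$ contributes $O(1)$, and the remaining ones contribute $O(N(\log p)^{-3})$ in total. By \eqref{sparse} and dominated convergence,
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}|G(u_n)-G_{p_0}(u_n)|^{1/2}\le C,
\]
with $C$ independent of $p_0$. But $G_{p_0}(u_n)=(\eta-\chi(p_0))\log p_0+O(1)$. As $p_0$ can be arbitrarily large, $G$ is unbounded, a contradiction.
\end{proof}

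\begin{proof}[Proof of Theorem 3, part 1]
Let $\zeta_\chi$ have order $-\eta\ne0$ at $1+it_0$. Write $\langle c_p\rangle$ for the limit of $(\sigma-1)\sum_pc_pp^{-\sigma}\log p$ as $\sigma\to1+$. Then $\langle1\rangle=1$ and $\langle\chi(p)p^{-it_0}\rangle=\eta$. Hence $\eta=\pm1$ and $\langle|\chi(p)p^{-it_0}-\eta|^2\rangle=0$. Passing to $l$-th powers we get $\langle p^{-ilt_0}\rangle=\eta^l$, that is, $\zeta$ has order $-\eta^l$ at $1+ilt_0$. Since $\zeta$ has no zeroes on this line, $t_0=0$ and $\eta^l=1$. In particular $d(1)=0$.

Let $S=\{p\colon\chi(p)\ne\eta\}$ and $R=\zeta_\chi/Z_\eta$. If $S$ is finite, $d$ is of kind (I). Otherwise let $\beta\in[0,1]$ be the abscissa of convergence of $\sum_{p\in S}p^{-s}$. The Euler product shows that $d=0$ for $\sigma>\beta$. If $\beta\le\alpha$, then $d=0$, which is of kind (I). So let $\beta>\alpha$. By Lemma 5, $\beta>0$. The series
\[
F(s)=\sum_{p\in S}(1-\eta\chi(p))p^{-s}\log p
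\]
differs from $\eta R'/R$ by a function analytic for $\sigma>\beta/2$. Thus $F$ is meromorphic for $\sigma>\max(\alpha,\beta/2)$, with simple poles and residues $\eta d$. Its coefficients lie in $\Sigma$, so for $|\theta|\le\pi/l$ the series
\[
F_\theta(s)=e^{i\theta}F(s)+e^{-i\theta}\overline{F(\bar s)}
\]
has nonnegative coefficients. Consequently $m_\theta(t)=\lim_{\eps\to0+}\eps F_\theta(\beta+\eps+it)$ is positive definite. The abscissa of convergence of $F_0$ is $\beta$, and by Landau's theorem $F_0$ is singular there. Hence $m(0)>0$. Finally $\beta<1$, because $d(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 3, part 3]
Choose $\beta'$ with $\max(\alpha,\beta/2)<\beta'<\beta$. Put $d(\beta+it)=\eta m(t)$, $d(\beta')=-\eta$, and $d=0$ elsewhere. If $l=2$, both $m_{\pi/2}$ and $-m_{\pi/2}$ are positive definite, so $m$ is even and $d$ is symmetric.

Suppose $d=\dv(\zeta_\chi/Z_\eta)$. By the preceding proof, $\beta$ is the abscissa associated with $\chi$. The function $F_0$ has residues $m_0(t)$ at $\beta+it$ and $-2$ at $\beta'$, and no other poles. Let $b_1,\dots,b_k$ be the differences of the progressions in $m$, and write
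\[
w(u)=\prod_{n=1}^k|1-e^{ib_nu}|^2=\sum_\xi w_\xi e^{i\xi u},\qquad w_0>0.
\]
The Dirichlet series $\sum_\xi w_\xi F_0(s-i\xi)$ has nonnegative coefficients, namely those of $F_0$ multiplied by $w(\log p)$. It has no poles with $\sigma>\beta'$, because $\sum_\xi w_\xi m_0(t-\xi)=0$. By Landau's theorem it converges, and so is nonnegative, for real $s>\beta'$. But its residue at $\beta'$ is $-2w_0<0$, a contradiction.
\end{proof}

\heading{A zero or a pole on the line: construction}

\begin{proof}[Proof of Theorem 3, part 2]
For kind (I) take $\chi(p)=\omega_p$ at the primes of the product and $\chi(p)=\eta$ elsewhere. Now let $d$ be of kind (II), with $m$ not a comb.

\smallskip
\emph{The line $\sigma=\beta$.} We use two classical theorems, combined as in \cite{KL}. By Cohen's theorem \cite{C}, if the indicator of a subset of a discrete abelian group is a linear combination of positive definite functions, then the set belongs to the ring generated by cosets of subgroups. By Rosenthal's theorem \cite{R}, a locally finite subset of $\R$ which belongs to this ring for the discrete group $\R$ differs by a finite set from a finite union of progressions $a+b\Z$.

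Since $2i\sin(\pi/l)\,m=m_{\pi/l}-e^{-i\pi/l}m_0$, the function $m$ lies in the algebra spanned by the positive definite functions. In particular it is bounded. So the indicator of each level set $\{m=k\}$, $k\ne0$, is a polynomial in $m$, and both theorems apply to it. Two progressions meet in a progression or in at most one point. By inclusion and exclusion, $m$ is therefore the sum of a comb and a finitely supported function. The latter is nonzero by assumption.

By the Poisson summation formula, the distribution $\sum_tm(t)e^{itu}$ is a measure
\[
\mathcal M=P(u)\,du+\mathcal M_a.
\]
Here $P\ne0$ is a trigonometric polynomial, and $\mathcal M_a$ consists of bounded point masses on finitely many progressions: the indicator of $a+b\Z$ contributes $\frac{2\pi}be^{iau}\sum_k\delta_{2\pi k/b}$. Summing geometric series we find that, for any $u_0$,
\[
\int_{[u_0,\infty)}e^{(\beta-s)u}\,d\mathcal M(u)
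\]
is meromorphic in $\C$. Its only singularities are simple poles at the points $\beta+it$, with residues $m(t)$.

For $|\theta|\le\pi/l$ the function $m_\theta(t)\max(1-|t|/N,0)$ is positive definite and finitely supported, so its Fourier transform is nonnegative. Letting $N\to\infty$ gives $\Re(e^{i\theta}\mathcal M)\ge0$. Thus $\mathcal M$ takes values in $\Sigma$, and so do its atomic part $\mathcal M_a$ and its density $P$.

For $z\in\Sigma$ put $\varrho(z)=\dist(z,\F\setminus\Sigma)$. This equals $z$ if $l=2$ and $\min_\pm\Re(e^{\pm i\pi/l}z)$ if $l\ge3$, so $\varrho$ is positively homogeneous and superadditive. There is a nonzero trigonometric polynomial $T(u)=\sum_\xi c_\xi e^{i\xi u}$ with
\[
0\le T\le\varrho(P).
\]
For $l=2$ take $T=P$. For $l\ge3$ take a small positive multiple of $P_+P_-$, where $P_\pm=\Re(e^{\pm i\pi/l}P)\ge0$. Neither factor vanishes identically, because $P_-(u)=P_+(-u)$ and $P\ne0$.

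If $T$ has $k$ frequencies, then for small $h>0$, uniformly in $u$,
\begin{equation}\label{room}
\int_u^{u+h}T\gg h^k.
\end{equation}
Indeed, inverting a Vandermonde matrix gives $\max_{0\le n<k}|T^{(n)}(u)|\gg1$. By equivalence of norms on polynomials, the Taylor polynomial of degree $k-1$ at $u$ has $L^1$ norm $\gg h^k$ on $[u,u+h]$. The remainder contributes only $O(h^{k+1})$.

\smallskip
\emph{The points to the left of the line.} We shall produce them by a perturbation of $\mathcal M$ which is divisible by $T$. Factoring out the term of lowest frequency and expanding a geometric series, we get a formal inverse $\sum c_\xi^+e^{i\xi u}$ of $T$ with finitely many frequencies below any given bound. The term of highest frequency similarly gives an inverse $\sum c_\xi^-e^{i\xi u}$ with finitely many frequencies above any given bound. Let $d^+$ and $d^-$ be the parts of $\eta d$ in $\{\sigma<\beta,\ t\ge0\}$ and $\{\sigma<\beta,\ t<0\}$, and put
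\[
\tilde d(s)=\sum_\xi c_\xi^+d^+(s-i\xi)+\sum_\xi c_\xi^-d^-(s-i\xi).
\]
On a compact subset of $\sigma>\alpha$ only finitely many $\xi$ contribute. So the support of $\tilde d$ lies in $\sigma<\beta$ and has no accumulation point in $\sigma>\alpha$. Moreover $\sum_\xi c_\xi\tilde d(s-i\xi)=d^+(s)+d^-(s)$.

By the Mittag-Leffler theorem there is a function $g$ meromorphic in $\sigma>\alpha$, with simple poles and residues $\tilde d$. Apply Lemma 4 to $g$ in the variable $s+1-\beta$, with $Y$ the set of poles, $X=e$ and $\eps=1/2$. The functions $g_+$ and $g+g_-$ define a meromorphic function $G$ with the same principal parts as $g$. By Lemma 3,
\[
G(s)=\int_1^\infty y(u)e^{(\beta-s)u}du\quad(\sigma>\beta),\qquad|y|\le1/2.
\]
Hence
\[
\int_1^\infty T(u)y(u)e^{(\beta-s)u}du=\sum_\xi c_\xi G(s-i\xi)
\]
is meromorphic for $\sigma>\alpha$, with simple poles and residues $d^++d^-$. If $l=2$, replace $y$ by $\Re y$ in the last integral. This does not change its residues, as $T$ is real and $d$ is symmetric.

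Put $\mathcal N=\mathcal M+Ty\,du$ on $[1,\infty)$. Its variation on intervals of length $1$ is bounded, and for every bounded Borel set $B$
\begin{equation}\label{cone}
\mathcal N(B)\in\Sigma,\qquad\varrho(\mathcal N(B))\ge\frac12\int_BT.
\end{equation}

\smallskip
\emph{Passing to the primes.} Let $\tau$ be the image of $-\eta u^{-1}e^{\beta u}d\mathcal N(u)$, $u\ge\log x_0$, under the map $x=e^u$. Then
\[
\hat\tau'(s)=\eta\int_{[\log x_0,\infty)}e^{(\beta-s)u}\,d\mathcal N(u)
\]
is meromorphic for $\sigma>\alpha$, with simple poles and residues $d$. So $e^{\hat\tau}$ continues meromorphically to this halfplane, with divisor $d$.

We check that $\tau$ is regular for $\lambda=\min(\beta,1-\beta)/20$, $\kappa=\lambda/(2k)$ and large $x_0$. Condition (i) holds because $|\tau|(I_j)\ll x_j^\beta/\log x_j$. For $p$ in a cell $\Delta\subset I_j$ we have $b_p=\eta(1-z)$, where
\[
z=-\eta\tau(\Delta)/\pi(\Delta)\in\Sigma,\qquad|z|\ll x_j^{\beta-1+4\lambda}=o(1).
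\]
Near the point $1$ the set $K=\eta K$ coincides with $1-\Sigma$. Hence (ii) holds, and $r(b_p)=\varrho(z)$. By \eqref{cone},
\[
\sum_{p\in\Delta}r(b_p)=\varrho(-\eta\tau(\Delta))\gg\frac{x_j^\beta}{\log x_j}\int_{\log\Delta}T.
\]
The cells contained in an interval $I'$ as in (iii) fill an interval whose length in the variable $u=\log x$ is of order $x_j^{-\kappa}/J_j$. By \eqref{room},
\[
\sum_{p\in I'}r(b_p)\gg\frac{x_j^{\beta-\lambda/2}}{J_j^k\log x_j},
\]
which gives (iii). Lemma 2 now provides an $l$-character with $\zeta_\chi=Z_\eta e^{\hat\tau}e^H$, where $H$ is entire.
\end{proof}

\begin{proof}[Proof of the Corollary]
We apply Theorem 3 with $\alpha=-\infty$. The pole at $1$ forces $\eta=1$, and $d$ consists of the point $\beta$ minus the zeroes of $\zeta$. If $\zeta\ne0$ for $\sigma\ge\beta$, then $\beta>1/2$, $m$ is the indicator of $\{0\}$, and part 2 applies.

Conversely, suppose that the character exists. The nontrivial zeroes of $\zeta$ exclude kind (I). Since $d$ can be positive only at $\beta$, this is the abscissa in (II). So $\zeta\ne0$ for $\sigma>\beta$. The function $m$ is even and positive definite, with $m(0)=1$ and $m\le0$ elsewhere. A zero of $\zeta$ at $\beta+it$ would give $m(t)=-1$, and positive definiteness would then force $m(2t)=1$, which is impossible.
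\end{proof}

\end{document}
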